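# The Exact Power of von Neumann's Comparison Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Von Neumann sampled the exponential distribution with a finite flowchart that only draws uniform random reals, compares them, and increments a counter that it never reads. We determine exactly which distributions such flowcharts can sample. They are described by lower semicomputable densities with an ultimately periodic support and an explicit lower bound. In particular, ten registers suffice to sample every positive computable density on $[0,1]$ with no error, while the normal distribution is out of reach. Almost-sure termination of these flowcharts is $\Pi^0_2$-complete, and no sound effective logic verifies all the correct ones. The method also answers open questions about two other models. Almost-sure reachability in stochastic timed automata is undecidable. For order-2 probabilistic recursion schemes, the termination probability cannot be approximated, and almost-sure termination is $\Pi^0_2$-complete.

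## 1. Introduction

Von Neumann's exponential sampler [20] does no arithmetic on reals. It can therefore be run exactly, by generating digits only when a comparison needs them [15]. Karney's exact Gaussian sampler [12] builds on the same idea.

De Medeiros et al. [6] recently verified both samplers in a higher-order separation logic. They report that the hardest part is finding a closed form for the law of each subroutine, and they leave almost-sure termination to future work. Two questions lie behind this line of work. Which distributions can the method sample? Can such samplers be verified automatically, at least when their control is finite? We answer both.

### 1.1 The model

A **comparison program** is a program in an ordinary deterministic language, extended with an abstract type of reals. Reals can only be drawn (independently and uniformly from $(0,1)$), copied and compared. The program may use recursion, higher-order functions and unbounded mutable state.

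Its input is $x\in(0,1)^m$, with distinct coordinates. If it halts, it returns
$$(y,n,\ell)\in(0,1)^d\times\mathbb N\times L,$$
where $L$ is a finite set of labels. We allow $m=0$ and $d=0$. We require the returned reals to be distinct from each other and from the inputs, almost surely. This loses nothing, since a repeated value can be replaced by a fresh draw and the repetition recorded in $\ell$.

A **finite machine** is a comparison program given by a finite flowchart. It has read-only inputs, finitely many real registers (initially filled with fresh draws), and a write-only *tally* $n$ (initially $0$). Writing $U$ for a fresh draw, its instructions are
$$r:=U,\qquad r:=r',\qquad \text{branch on } r<r',\qquad n:=n+1,\qquad n:=0,$$
and a return instruction that names $d$ registers and a label. Von Neumann's sampler is a finite machine. As in [6, 12], a sample from $\mathbb R$ is represented as $\pm(n+y)$, with the sign as the label.

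Let $Z$ be the set of tuples $z=(x,y,n,\ell)$ whose $m+d$ reals are distinct. These reals cut $(0,1)$ into gaps of lengths $s_0,\dots,s_{m+d}$. Put
$$\Delta(z)=s_0s_1\cdots s_{m+d}.$$
A **cell** $(\pi,n,\ell)$ is the subset of $Z$ obtained by fixing $n$, $\ell$ and the ordering $\pi$ of the reals.

Let $\nu$ be Lebesgue measure in $y$ times counting measure in $(n,\ell)$. A function $f:Z\to[0,\infty]$ is an **output density** of a program if, for *every* input $x$, the output has law $f(x,\cdot)\,\nu$. Any missing mass is the probability of not halting.

Computability of real functions has its usual meaning [22]. A function $f\ge0$ is *lower semicomputable* if it is the increasing limit of a uniformly computable sequence of functions $f_k\ge0$.

**Definition.** A function $f:Z\to[0,\infty]$ is **admissible** if it is lower semicomputable, $\int f(x,\cdot)\,d\nu\le1$ for every $x$, and there are a union of cells $Z^+$ and an integer $N\ge1$ such that:

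- for each $(\pi,\ell)$, the set $\{n:(\pi,n,\ell)\subseteq Z^+\}$ is ultimately periodic;
- $f=0$ outside $Z^+$;
- on $Z^+$,
$$f(z)\ \ge\ \left(\frac{\Delta(z)}{n+2}\right)^{N(n+1)}.\tag{1}$$

### 1.2 New results

**Theorem 1.** *Every finite machine has an admissible output density. Conversely, every admissible $f$ is an output density of a finite machine with $d+9$ registers. The machine can be computed from $N$, a finite description of $Z^+$, and a program for $(f_k)$.*

**Corollary 2.**

1. *Every comparison program with bounded integer output has the same output law, on every input, as some finite machine with $d+9$ registers.*
2. *A probability law on $(0,1)$ is sampled by a finite machine if and only if it has a lower semicomputable density $f$ with $f(y)\ge(y(1-y))^N$ for some $N$.*
3. *Let $p$ be a computable, everywhere positive probability density on $\mathbb R$ with $p(t)\ge e^{-O(|t|\log|t|)}$ as $|t|\to\infty$. Then a machine with ten registers samples $p$. No finite machine samples the normal distribution.*
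4. *Let $g:(0,1)\to(0,1)$ be computable, with $\min(g,1-g)\ge\min(x,1-x)^N$ for some $N$. Then a machine with nine registers turns a coin of unknown bias $x$ into a coin of bias exactly $g(x)$.*

By part 1, recursion, higher-order functions and unbounded state do not enlarge the class of laws when the integer output is bounded. Part 3 separates the two case studies of [6]: the Laplace distribution has a finite machine, whereas Karney's use of a readable counter cannot be replaced by finite control.

**Theorem 3.** *Consider finite machines without inputs.*

1. *Almost-sure halting is $\Pi^0_2$-complete, already for nine registers.*
2. *For each $\varepsilon\in(0,1)$, no algorithm distinguishes nine-register machines that halt with probability $1$ from those that halt with probability at most $\varepsilon$.*
3. *There is a computable sequence of almost surely halting ten-register machines $M_i$ such that $M_i$ samples the uniform distribution exactly if and only if the $i$th Turing machine does not halt.*

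By part 3, every sound, recursively enumerable proof system fails to verify some correct finite machine, even when termination is granted.

**Theorem 4.** *Almost-sure reachability in stochastic timed automata is $\Pi^0_2$-hard, and reachability probabilities cannot be approximated within any fixed error below $1/2$. This holds with ten clocks and with only uniform and deterministic delays.*

**Theorem 5.** *For probabilistic higher-order recursion schemes (PHORS) of order 2, almost-sure termination is $\Pi^0_2$-complete. Their termination probabilities cannot be approximated within any fixed error below $1/2$.*

### 1.3 Previous results and credit

**Sampling.** Forsythe [8] and Monahan [18] extended von Neumann's method using real arithmetic. Flajolet, Pelletier and Soria [7] and Karney [12] gave exact samplers for particular laws, using readable counters or other discrete memory. To my knowledge, the power of finite comparison flowcharts had not been characterized.

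With coin flips in place of comparisons, finite control is weak. Kindler and Romik [14], strengthening Knuth and Yao [15], showed that every smooth distribution function produced by a finite-state digit generator is a polynomial. Mossel and Peres [19] showed that finite automata transform coin biases only by rational functions, and pushdown automata only by algebraic ones. Keane and O'Brien [13] characterized unrestricted procedures by continuity and the polynomial bound in Corollary 2(4). Finite machines thus reach every computable function in their class.

**Verification.** Almost-sure termination is $\Pi^0_2$-complete for Turing-complete probabilistic languages [11]. The models here are different in kind: whether they halt with *positive* probability is decidable.

For stochastic timed automata, Bertrand et al. [2] decided almost-sure model checking for one clock and for weak reactive automata. They left the general case open. Undecidability was known for quantitative questions with players [4, 1], and for hybrid systems with several slopes [3].

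For PHORS, Kobayashi, Dal Lago and Grellois [16] proved $\Pi^0_1$-hardness at order 2 and left approximability open. Dal Lago, Fiorillo and Pistone [5] record $\Pi^0_2$-completeness as open in 2026.

**Method.** We first simulate counter programs with small error. We then cancel the error exactly. By Kleene's recursion theorem, the simulated program can compute the effect of its own simulator's mistakes and compensate for it.

Simulating counter machines with small error in a weak probabilistic model has precedents in [9, 21]. Repeatedly filling part of a remaining deficit is an idea from [13] and from greedy rejection sampling [10]. Our addition of coins is a variant of von Neumann's debiasing trick [20].

## 2. Necessity

**Lemma 6.** *Every comparison program has an output density that is the sum of a computably enumerable family of terms*
$$\mathbf 1_C(z)\prod_{j=0}^{m+d}\frac{s_j^{a_j}}{a_j!},\tag{2}$$
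*where $C$ is a cell and $a_j\in\mathbb N$. A halting run with $J$ draws, distinct from each other and from the inputs, gives such a term for its final cell with $\sum_j a_j\le J$.*

*Proof.* Given a strict ordering $\sigma$ of $x_1,\dots,x_m,u_1,\dots,u_J$, we can run the program symbolically with draws $u_1,\dots,u_J$. So the pairs $(J,\sigma)$ for which it halts after exactly $J$ draws are computably enumerable. The corresponding events are disjoint and cover the halting event up to a null set.

Fix one such pair. It determines the final cell and which draws form $y$. Suppose $a_j$ of the other draws lie in the $j$th gap of $(x,y)$. Their order is prescribed, so integrating them out gives (2). ∎

This density is lower semicomputable and has integral at most $1$. Let $Z^+$ be the union of the cells that occur in some term. We check the remaining conditions for a finite machine.

Form a finite graph whose vertices are pairs of a flowchart position and a weak ordering of the inputs and registers. Edges follow the instructions, and a draw may fall into any gap between the current values. The initial vertices carry strict orderings. Every path from an initial vertex is realized by distinct draws, because every gap is a nonempty open interval. A returning vertex determines $\pi$ and $\ell$.

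Fix $(\pi,\ell)$. The possible tallies are the numbers of increments on reset-free paths that start at an initial vertex or just after a reachable reset, and end at a returning vertex of type $(\pi,\ell)$. They form a unary regular language, so they are ultimately periodic.

Now take a returning path with tally $n$. Cut it at its last reset, if any, and at the $n$ subsequent increments. Remove all cycles inside each piece. The resulting path has the same final cell and at most $J=K(n+1)$ draws, where the integer $K$ depends only on the machine. Since $J\le(n+2)^K$, its term (2) is at least
$$\frac{\Delta^J}{J!}\ \ge\ \Big(\frac{\Delta}{J}\Big)^J\ \ge\ \Big(\frac{\Delta}{n+2}\Big)^{K^2(n+1)}.$$
This proves the first assertion of Theorem 1.

## 3. Counting with comparisons

### 3.1 Coins and heights

A **coin** is a piece of flowchart that overwrites only a scratch register $u$ and almost surely answers heads or tails. Its probability of heads, $p\in(0,1)$, is determined by the inputs and the other registers. Its **height** is
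$$H=\log\frac{1-p}{p},\qquad\text{so that}\qquad p=\frac1{1+e^H}.$$
A register $r$ gives the coin "$u:=U$; heads if $u<r$". We call the height of this coin the height of $r$.

Exchanging heads and tails negates a height. Flipping two coins until they agree gives heads with probability
$$\frac{pp'}{pp'+(1-p)(1-p')},$$
so it adds their heights. Hence **every fixed integer combination of heights of coins is the height of a coin**. In particular, $H-H=0$ gives a fair coin.

A height can also be stored, with noise whose size does not depend on the height.

**Lemma 7.** *Take a coin of height $H$ that does not read the register $v$, and run*

> $v:=U$; while the coin shows tails: { $u:=U$; if $u<v$ then $v:=u$ }.

*This halts almost surely, and $v$ then has height $\log(1+e^H)+\xi$. Conditionally on the past, $\Pr(|\xi|>a)\le2e^{-a}$ for all $a\ge0$.*

*Proof.* The value $v$ is the minimum of a geometric number of draws, so
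$$\Pr(v>s)=\sum_{i\ge1}p(1-p)^{i-1}(1-s)^i=\frac{p(1-s)}{s+p(1-s)}.$$
Taking $s=1/(1+e^b)$ shows that the height of $v$ is below $b$ with probability $pe^b/(1+pe^b)$. The height is therefore $\log(1/p)+\xi$, where $\Pr(\xi<a)=e^a/(1+e^a)$. ∎

To **store** $H$ in a register means to run this procedure and copy $v$ there. If $H\ge0$, the stored height differs from $H$ by at most $|\xi|+1$.

### 3.2 Counter programs

A **counter program** has finitely many states and four counters $C_1,\dots,C_4$, initially zero. Each state either tests one counter for zero or flips one of finitely many external coins. Each outcome selects a transition. A transition specifies a next state, a vector $\delta\in\{-2,\dots,2\}^4$ to add to the counters, and possibly a tag. The program runs forever, and we require that its counters never become negative.

By Minsky's theorem [17], two counters simulate any Turing machine step by step. Coin flips and tags can be carried through this simulation.

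We use the other two counters to keep exact time. One of them is *active* and the other is zero. Every ordinary transition adds $1$ to the active counter, so it holds the number of steps taken.

An **$\ell$-pulse** is the following loop. While the active counter is nonzero, take a transition tagged $\ell$ that subtracts $1$ from it and adds $2$ to the other time counter. When it is zero, take an untagged transition that adds $1$ to the other counter, and exchange their roles.

A pulse begun after $T\ge1$ steps tags exactly the steps $T+1,\dots,2T$. It leaves the correct time $2T+1$ in the new active counter. We will use the bound
$$\frac12\ \le\ \sum_{t=T+1}^{2T}\frac1t\ \le\ 1.\tag{3}$$

### 3.3 The simulator

**Lemma 8.** *Let $P$ be a counter program whose external coins do not read $v,r_0,\dots,r_4$, and let $c$ be another register. One can construct a flowchart, writing only to $u,v,r_0,\dots,r_4$, that produces an infinite sequence of transitions of $P$ with these properties:*

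1. *each transition is produced in almost surely finite time;*
2. *the sequence can be coupled with a true run of $P$ so that they agree forever with probability at least $1-c$.*

*Proof.* Using the coin of $c$ and five fair flips, make a coin of bias $c/32$. Its height $\theta$ satisfies $e^\theta\ge31/c$, so $\theta>3$.

Write $X_i$ for the height of $r_i$. We maintain $X_i\approx(C_i+1)X_0$, and we double all heights at every step to outrun the noise.

At time $0$, store $40\theta$ in each of $r_0,\dots,r_4$. To pass from time $t$ to time $t+1$:

- If the current state flips an external coin, flip it. If it tests $C_i$, flip a coin of height $2X_i-3X_0$ and read heads as "zero".
- Take the selected transition, with vector $\delta$. Store $2X_i+2\delta_iX_0$ in $r_i$ for $i=1,\dots,4$. Then store $2X_0$ in $r_0$. These five stores belong to time $t+1$.

All heights are finite, so property 1 holds whether or not mistakes occur.

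For property 2, give the true run the same external coin outcomes as the simulator until they first disagree. Call a store at time $t$ *bad* if its noise satisfies $|\xi|>\theta+t$. Put $Y_i=X_i-(C_i+1)X_0$. We claim that if no store has been bad and no test has been wrong up to time $t$, then at time $t$
$$X_0\ge36\,\theta\,2^t,\qquad |Y_i|\le16\,\theta\,2^t.\tag{4}$$

We argue by induction on $t$. The heights requested at time $0$ are positive. If (4) holds and the next transition is correct, the next requested heights are also positive, because $C_i+\delta_i\ge0$ and
$$2X_i+2\delta_iX_0=2(C_i+\delta_i+1)X_0+2Y_i.$$
So for $s\le t$, the error $\eta_i(s)$ of the store into $r_i$ at time $s$ satisfies $|\eta_i(s)|\le\theta+s+1$.

Initially $X_0(0)=40\theta+\eta_0(0)$ and $Y_i(0)=\eta_i(0)-\eta_0(0)$. For $s\ge1$,
$$X_0(s)=2X_0(s-1)+\eta_0(s),$$
$$Y_i(s)=2Y_i(s-1)+\eta_i(s)-(C_i(s)+1)\,\eta_0(s).$$
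Since $C_i(s)\le2s$, it follows that
$$|2^{-t}X_0(t)-40\theta|\le\sum_{s\ge0}2^{-s}(\theta+s+1)=2\theta+4\le4\theta,$$
$$|2^{-t}Y_i(t)|\le\sum_{s\ge0}2^{-s}(2s+2)(\theta+s+1)=8\theta+24\le16\theta.$$
This proves (4).

Under (4), the test coin has height
$$2X_i-3X_0=(2C_i-1)X_0+2Y_i.$$
This is at most $-4\theta2^t$ if $C_i=0$, and at least $4\theta2^t$ otherwise. So the test is wrong with probability at most $e^{-4\theta2^t}\le e^{-\theta-t}$.

Each of the five stores at time $t$ is bad with probability at most $2e^{-\theta-t}$. A union bound over the first failure gives a total failure probability of at most
$$\sum_{t\ge0}11e^{-\theta-t}\le18e^{-\theta}\le c.\qquad∎$$

## 4. A machine with an explicit output law

Fix an admissible $f$, with its $Z^+$ and $N$. This section turns an *arbitrary* counter program $P$ into a finite machine $M(P)$. Section 5 chooses $P$.

The external coins of $P$ are a fair coin and the $m+d$ coins of the coordinates of $(x,y)$. Its possible tags are $\mathsf{inc}$ and the labels in $L$.

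### 4.1 The gate

Put $K=\max(N,6)$ and
$$w(z)=\frac{(\Delta(z)/2)^{j}}{j!},\qquad j=K(n+1).$$
Since $j!\ge(j/3)^j\ge(n+2)^j$, inequality (1) gives
$$F:=f/w\ \ge\ 2\quad\text{on }Z^+.\tag{5}$$

A **gate step** consists of three checks:

- Make $m+d+1$ draws, one at a time, and check that they fall into the successive gaps of $(x,y)$.
- Check that a fair coin shows heads.
- Make one more draw. Check that it is smaller than the corresponding draw of the previous gate step, if there was one, and keep it in a register $r_5$.

The first $j$ steps of a gate all pass with probability $(\Delta/2)^j/j!$. The finite control remembers whether any check has failed.

### 4.2 Rounds

The machine $M(P)$ starts with $c$ uniform and repeats the following **round**.

1. Set $n:=0$, draw $y_1,\dots,y_d$, and record the ordering of $(x,y)$. Start a new gate and perform $K$ gate steps. Initialize the simulator of Lemma 8.
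2. Simulate one transition of $P$. If it is tagged $\mathsf{inc}$, increment the tally and perform $K$ more gate steps.
3. Flip the coin of $c$. On tails, go back to step 2.
4. If the last transition was tagged with a label $\ell$, all gate steps passed, and $(x,y,n,\ell)\in Z^+$, return $(y,n,\ell)$.
5. Otherwise, draw $u$ until $u<c$, set $c:=u$, and start a new round.

By ultimate periodicity, the finite control can decide membership in $Z^+$ by following the increments, without reading the tally. Besides $y$, the machine uses the nine registers $c,u,v,r_0,\dots,r_5$. Each round ends almost surely, whatever $P$ does.

Fix $c$ and $z=(x,y,n,\ell)$. Let $B(c,z)$ be the probability, given $c,x,y$, that the loop in steps 2–3 ends with exactly $n$ transitions tagged $\mathsf{inc}$ and with its last transition tagged $\ell$. Let $B^0(c,z)$ be the same probability with a true run of $P$ in place of the simulator. By Lemma 8,
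$$|B(c,z)-B^0(c,z)|\le c.\tag{6}$$

The gate uses its own draws. So the probability that a round returns, given $c$ and $x$, is
$$A(c,x)=\int \mathbf 1_{Z^+}(z)\,w(z)\,B(c,z)\,d\nu.$$
Put
$$S(c,x)=\exp\Big(-\int_c^1A(c',x)\,\frac{dc'}{c'}\Big).$$

**Lemma 9.** *The machine $M(P)$ has output density $\mathbf 1_{Z^+}\,w\,G$, where*
$$G(z)=\int_0^1S(c,x)\,B(c,z)\,\frac{dc}{c}.$$
*On input $x$, it runs forever with probability $\exp\big(-\int_0^1A(c,x)\,dc/c\big)$.*

*Proof.* Imagine that the rounds continue after the machine returns. The successive values $c_1>c_2>\cdots$ of $c$ are the partial products of independent uniforms. So the points $-\log c_i$ form a Poisson process of rate $1$, and the $c_i$ form a Poisson process of intensity $dc/c$.

Given these points, the rounds are independent. By the marking theorem, the returning rounds, together with their outputs, form a Poisson process of intensity
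$$\mathbf 1_{Z^+}\,w\,B\ \frac{dc}{c}\,d\nu.$$
The machine's output is that of the point with the largest $c$. The probability that this process has no point above $c$ is $S(c,x)$. Both assertions follow. ∎

Define the error term
$$E(z)=\int_0^1S(c,x)\,\big(B(c,z)-B^0(c,z)\big)\,\frac{dc}{c}.$$
By (6),
$$|E|\le1.\tag{7}$$

**Lemma 10.** *The functions $S$ and $E$ are computable, uniformly in $P$.*

*Proof.* Fix the ordering of $(x,y)$. In the rest of steps 1–4, the values $c,x,y$ are compared only with fresh draws that are then discarded. All other draws are compared only with one another. So each finite execution path has a probability that is a polynomial in $(c,x,y)$, with rational coefficients that we can compute.

The probabilities of the completed paths sum to $1$. To compute $B(c,z)$ within $\eta$, list completed paths until their total probability exceeds $1-\eta$, and add up the relevant ones. The same procedure computes $B^0$. It also computes $A$, after integrating the path polynomials over the $y$ in each ordering. Hence $S$ is computable.

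Integration over compact intervals preserves computability [22]. The integrand of $E$ is bounded by $1$ in absolute value, so restricting its integral to $[\eta,1-\eta]$ changes it by at most $2\eta$. ∎

Lemma 10 assumes nothing about what $P$ computes, or whether its subroutines terminate. This is what permits the self-reference in the next section.

## 5. Cancelling the error

### 5.1 Trials

A **trial** flips each external coin a fixed number of times and then succeeds or fails according to a finite table. Its success probability is a polynomial in $(x,y)$.

**Lemma 11.** *Given a computable $\psi:[0,1]^{m+d}\to[0,1]$ and a rational $\eta>0$, one can compute a trial whose success probability is everywhere within $\eta$ of $\psi$.*

*Proof.* This is Bernstein's approximation argument. Compute $\rho>0$ such that $\psi$ changes by at most $\eta/3$ between points at sup-distance at most $\rho$; this is possible on a compact box [22].

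Flip each coordinate coin $J$ times, and let $\hat p$ be the vector of observed frequencies. By Chebyshev's inequality, $\hat p$ is farther than $\rho$ from $(x,y)$ with probability at most $(m+d)/(4J\rho^2)$. Choose $J$ so that this is at most $\eta/3$. Then use fair flips to succeed with a dyadic probability within $\eta/3$ of $\psi(\hat p)$. ∎

### 5.2 The programs $P_e$

Let $\Phi_e$ be the $e$th partial computable function from triples $(n,\ell,k)$ to trials. From $e$ we can construct a counter program $P_e$ that behaves as follows.

- It flips a fair coin until heads appears. The number of tails selects a pair $(n,\ell)$ from a fixed bijective enumeration of $\mathbb N\times L$. Write $q(n,\ell)>0$ for the probability of this pair.
- It takes $n$ transitions tagged $\mathsf{inc}$.
- For stages $k=1,2,\dots$, it computes the trial $\Phi_e(n,\ell,k)$ and performs it. If the trial succeeds, it makes an $\ell$-pulse.

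All other transitions are untagged. If a computation of $\Phi_e$ diverges, $P_e$ runs forever without further tags.

For $z=(x,y,n,\ell)$, let $b_{k,t}(z)$ be the probability that a true run selects $(n,\ell)$ and that its $t$th transition is a tagged transition of the pulse of stage $k$. Then
$$B^0(c,z)=\sum_{k\ge1}\sum_{t\ge1}c(1-c)^{t-1}b_{k,t}(z).$$
For the machine $M(P_e)$, Tonelli's theorem gives
$$G=E+\sum_{k\ge1}D_k,\qquad D_k(z)=\int_0^1S(c,x)\sum_t(1-c)^{t-1}b_{k,t}(z)\,dc.\tag{8}$$
Write $G_k=E+D_1+\dots+D_k$, so that $G_0=E$ and $G_k\uparrow G$.

Fix $(n,\ell)$, and suppose that the trials $\Phi_e(n,\ell,i)$ are defined for all $i\le k$. Let $\varphi_k(z)$ be the success probability of the $k$th trial. By (3),
$$\tfrac12\,q(n,\ell)\,\varphi_k\ \le\ \sum_t\frac{b_{k,t}}t\ \le\ \varphi_k.\tag{9}$$
Since $S\le1$ and $\int_0^1(1-c)^{t-1}dc=1/t$, we get
$$0\le D_k\le\varphi_k.\tag{10}$$

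Under the same assumption, there are only finitely many runs that select $(n,\ell)$ and continue to the end of stage $k$. Each is finite, and we can list them by running $P_e$. Together with Lemma 10, this shows that $G_k$ is computable for this $(n,\ell)$, uniformly in $e,n,\ell,k$.

### 5.3 The feedback rule

Put $F_k=f_k/w$, so that $F_k\uparrow F$ on $Z^+$. Put
$$\chi_k=\min\big(1,(k\Delta-1)_+\big),$$
where $a_+=\max(a,0)$. The function $\Delta$ extends computably to the closed cube $[0,1]^{m+d}$. It is positive exactly when the coordinates are distinct and lie in $(0,1)$. So $\chi_k$ vanishes near the boundaries of the cells, and for each $z\in Z$ we have $\chi_k(z)=1$ for large $k$.

Consider the following algorithm with input $(e,n,\ell,k)$.

> Construct $P_e$ and $M(P_e)$. List the runs of $P_e$ that select $(n,\ell)$, up to the end of stage $k-1$, and so obtain a program for $G_{k-1}$. Define a function of $(x,y)$ by
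> $$\psi_k=\tfrac14\,\chi_k\,\min\big(1,(F_k-G_{k-1})_+\big)$$
> where $(x,y,n,\ell)\in Z^+$, and by $\psi_k=0$ elsewhere on the cube. Use Lemma 11 to output a trial with
> $$|\varphi_k-\psi_k|\le2^{-k-1}.\tag{11}$$

The function $\psi_k$ is computable on the closed cube. To evaluate it within $\eta$, verify either that $\chi_k<\eta$ or that $\chi_k>0$. In the first case answer $0$. In the second, identify the cell and evaluate the definition. So the algorithm terminates whenever $\Phi_e(n,\ell,i)$ is defined for all $i<k$.

By Kleene's recursion theorem, we can compute an index $e$ such that $\Phi_e(n,\ell,k)$ is the output of this algorithm on $(e,n,\ell,k)$. By induction on $k$, all these trials are defined. The base case uses only $G_0=E$, which is computable for every $e$ by Lemma 10.

Fix this $e$, and let $M=M(P_e)$. By Lemma 9, it remains to show that for every $x$ we have $G=F$ at $\nu$-almost every point of $Z^+$ with input $x$.

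### 5.4 The machine never overshoots

We claim that on $Z^+$,
$$F-G_k\ge2^{-k}\qquad\text{for all }k\ge0.$$
This is trivial where $F=\infty$, so assume that $F$ is finite. For $k=0$ it follows from (5) and (7).

Suppose $R:=F-G_{k-1}\ge2^{-(k-1)}$. Since $F_k\le F$, we have $\psi_k\le R/4$. By (10) and (11),
$$D_k\le\varphi_k\le R/4+2^{-k-1}\le R/2.$$
So $F-G_k\ge R/2\ge2^{-k}$, which proves the claim. Letting $k\to\infty$ gives
$$G\le F\quad\text{on }Z^+.\tag{12}$$

### 5.5 No deficit remains

Fix an input $x$. There are two cases.

*Case 1: $M$ halts almost surely on $x$.* Its output density has integral $1$. By (12) it is at most $f(x,\cdot)$, whose integral is at most $1$. So the two agree almost everywhere.

*Case 2: $M$ runs forever on $x$ with positive probability.* By Lemma 9, $\int_0^1A(c,x)\,dc/c<\infty$. Since $w>0$, Tonelli's theorem gives
$$\int_0^1B(c,z)\,\frac{dc}{c}<\infty$$
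for almost every $z\in Z^+$ with input $x$. Fix such a $z$. Then $G(z)<\infty$, and by (9) and (6),
$$\tfrac12\,q(n,\ell)\sum_k\varphi_k(z)\ \le\ \int_0^1B^0(c,z)\,\frac{dc}c\ \le\ 1+\int_0^1B(c,z)\,\frac{dc}c\ <\ \infty.$$
Hence $\varphi_k(z)\to0$, and (11) gives $\psi_k(z)\to0$. Since $\chi_k(z)=1$ for large $k$,
$$\big(F_k(z)-G_{k-1}(z)\big)_+\to0.$$
Therefore $F(z)\le G(z)$, and (12) gives equality.

In both cases $f$ is an output density of $M$. Every step of the construction was effective. This completes the proof of Theorem 1. ∎

## 6. Consequences for samplers

**Proof of Corollary 2.**

1. If the integer output is bounded, only finitely many cells occur in Lemma 6. On each of them, a single term (2) gives (1) for large $N$. So the density is admissible.

2. Take $m=0$, $d=1$, one label, and $Z^+=\{n=0\}$. Here $\Delta=y(1-y)\le1/4$, so $\Delta^{2N}\le(\Delta/2)^N\le\Delta^N$. The stated condition is therefore admissibility.

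3. The density $p$ is continuous and positive, so it is bounded below on compact sets. With the tail hypothesis, this gives $p(\pm(n+y))\ge(n+2)^{-N(n+1)}$ for some $N$. Hence (1) holds with $Z^+=Z$.

   For the second claim, integrate (1) over $y\in[1/4,3/4]$. This shows that a finite machine gives the interval $(n,n+1)$ either probability $0$ or probability at least $e^{-O(n\log n)}$. A normal distribution gives it a positive probability that is $e^{-\Omega(n^2)}$.

4. Take $m=1$, $d=0$ and $Z^+=\{n=0\}$, with two labels of densities $g$ and $1-g$. The machine of Section 4 accesses $x$ only through the coin "$U<x$". ∎

**Proof of Theorem 3.** Take $m=d=0$, one label, and $Z^+=\{n=0\}$. Theorem 1 then turns $N$ and a lower semicomputable real $\alpha\in[2^{-N},1]$ effectively into a nine-register machine that halts with probability exactly $\alpha$. Let $W_i$ be the $i$th computably enumerable set.

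1. Use $\alpha_i=1-2^{-1-|W_i|}$. This equals $1$ exactly when $W_i$ is infinite, which is a $\Pi^0_2$-complete condition. Membership in $\Pi^0_2$ holds because halting probabilities are uniformly lower semicomputable, by Lemma 6.

2. Choose $N$ with $2^{-N}\le\varepsilon$. Use $\alpha_i=1$ if the $i$th Turing machine halts, and $\alpha_i=2^{-N}$ otherwise.

3. Now take $d=1$. Let the $i$th density be $1+2^{-s}(y-\tfrac12)$ if the $i$th Turing machine halts at step $s\ge1$, and $1$ otherwise. These probability densities are uniformly computable and at least $3/4$. Apply Theorem 1 with $N=1$. ∎

## 7. Stochastic timed automata

A timed automaton has finitely many locations and finitely many clocks, all advancing at rate $1$. Edges have guards and may reset clocks, and locations have invariants. Guards and invariants are conjunctions of comparisons between a clock and an integer.

In the stochastic semantics of [2], a delay is drawn from the set of delays after which some edge can be taken. An enabled edge is then chosen according to fixed positive weights. In our automata, the set of delays is always a point or a bounded interval, and we use the uniform distribution on it.

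Theorem 4 follows from Theorem 3(1–2) and the next lemma.

**Lemma 12.** *From a finite machine with $k$ registers and no inputs, one can construct a stochastic timed automaton with $k+1$ clocks whose probability of reaching a target location equals the machine's halting probability.*

*Proof.* Ignore the tally, which does not affect halting.

First we eliminate copying. Keep the values in $k$ *slots*, and keep a map from register names to slots in the finite control. A copy changes only this map. A draw into a register uses a slot to which none of the other $k-1$ names points. If the control also knows the order of the slot values $\rho_1,\dots,\rho_k$, it can resolve all instructions up to the next draw.

Use clocks $\kappa_0,\kappa_1,\dots,\kappa_k$. Each draw is simulated by a cycle of two time units. At the start of a cycle,
$$\kappa_0=0,\qquad\kappa_j=1-\rho_j\quad(1\le j\le k).\tag{13}$$
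A draw into slot $i$ has three phases.

*Draw.* Use a location with invariant $\kappa_0\le1$ and one unguarded edge, which resets $\kappa_i$. The delay is uniform on $[0,1]$, and it is the new value $\rho_i$. Put $\tau_i=1$, and $\tau_j=2$ for $j\ne i$. For every $j\ge1$, the clock $\kappa_j$ will now reach $\tau_j$ exactly when $\kappa_0=1+\rho_j$.

*Sort.* The location records a set $I$ of pending slots, initially all of them. Its invariant is $\bigwedge_{j\in I}\kappa_j\le\tau_j$. For each $j\in I$, an edge with guard $\kappa_j=\tau_j$ resets $\kappa_j$ and removes $j$ from $I$. The delays are deterministic, and the edges fire in increasing order of $\rho_j$. The location records this order.

*Wait.* Use the invariant $\kappa_0\le2$ and an edge with guard $\kappa_0=2$ that resets $\kappa_0$. Since $\kappa_j$ was last reset when $\kappa_0=1+\rho_j$, condition (13) holds again.

Initially all clocks are zero, which is (13) with every $\rho_j=1$. The first $k$ cycles fill the slots, and any ties during these cycles may be resolved arbitrarily. Afterwards the slot values are almost surely distinct.

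When the machine returns, the automaton enters an absorbing target location. If the machine enters an infinite loop without draws, the automaton enters an absorbing sink. The convention of [2] that every state be non-blocking is met by adding edges to the sink wherever the invariant of an edge's destination would fail. These edges are never enabled in a reachable state. ∎

Every cycle lasts two time units, so the construction does not rely on Zeno behaviour. Reachability is an LTL property, so Theorem 4 settles the general almost-sure model-checking problem left open in [2].

## 8. Probabilistic recursion schemes

A PHORS [16] is a finite system of simply typed rules
$$F\,x_1\cdots x_k=t\oplus_p t'$$
over one base type $o$, with $p$ rational. Evaluation is call-by-name and chooses $t$ with probability $p$. Deterministic rules are the case $p=1$. A run terminates when it reaches a constant that we write $\mathsf{stop}$. A scheme has order at most 2 if all its parameters have type $o$ or $o\to\cdots\to o$.

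**Proof of Theorem 5.** Termination probabilities are uniformly lower semicomputable [16], so almost-sure termination is in $\Pi^0_2$. For hardness we reuse heights, doubling and pulses.

*Coins.* As in [16], represent a coin by a term $f:o\to o\to o$ such that $f\,a\,b$ reduces to $a$ on heads and to $b$ on tails. Define
$$\begin{aligned}
\mathsf{Fair}\ a\ b&=a\oplus_{1/2}b,\\
\mathsf{Half}\ f\ a\ b&=(f\,a\,b)\oplus_{1/2}b,\\
\mathsf{Neg}\ f\ a\ b&=f\,b\,a,\\
\mathsf{Add}\ f\ g\ a\ b&=f\ \big(g\ a\ (\mathsf{Add}\,f\,g\,a\,b)\big)\ \big(g\ (\mathsf{Add}\,f\,g\,a\,b)\ b\big).
\end{aligned}$$
Every coin built from these answers almost surely and has bias in $(0,1)$. The operation $\mathsf{Half}$ halves a bias, $\mathsf{Neg}$ negates a height, and $\mathsf{Add}$ adds heights. We write integer combinations of coins for the corresponding terms, and $0$ for $\mathsf{Fair}$.

*The scheme.* Given $i$, let $P$ be a counter program without external coins that enumerates $W_i$ and makes one pulse for each new element. Arrange that both transitions out of its initial state $q_0$ are untagged.

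For each state $q$, which tests some counter $h$, introduce the rule
$$Q_q\ c\ s\ x_1\,x_2\,x_3\,x_4=(2x_h-s)\ t_{\rm zero}\ t_{\rm nonzero}.$$
The term for a transition with next state $q'$ and vector $\delta$ is
$$c\ \ t_{\rm end}\ \ \big(Q_{q'}\ c\ (2s)\ (2x_1+2\delta_1s)\cdots(2x_4+2\delta_4s)\big).$$
Here $t_{\rm end}$ is $\mathsf{stop}$ if the transition is tagged, and $\mathsf{Round}\,(\mathsf{Half}\,c)$ otherwise. Finally, put
$$\mathsf{Round}\ c=Q_{q_0}\ c\ c\ 0\ 0\ 0\ 0.$$
The start symbol calls $\mathsf{Round}$ on a coin of bias $2^{-j_0}$, where $j_0\ge2$. The scheme has order 2.

*One round.* In round $j\ge j_0$, the coin $c$ has bias $2^{-j}$ and height $\theta=\log(2^j-1)>0$. After $t$ correct steps, $s$ has height $2^t\theta$ and $x_h$ has height $C_h2^t\theta$. The test coin therefore has height $(2C_h-1)2^t\theta$. So the probability of any wrong test in the round is at most
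$$\sum_{t\ge0}e^{-2^t\theta}\le\frac1{2^j-2}\le2^{1-j}.$$

Let $\alpha_j$ be the probability that round $j$, once started, reaches $\mathsf{stop}$ before the next round. Let $\beta_j$ be the probability that a geometric time with parameter $2^{-j}$ is a tagged step of $P$. Then $|\alpha_j-\beta_j|\le2^{1-j}$. Every round ends almost surely, so the termination probability is
$$1-\prod_{j\ge j_0}(1-\alpha_j).$$

*If $W_i$ is finite,* only finitely many steps are tagged. Then $\beta_j=O(2^{-j})$, so $\sum_j\alpha_j<\infty$. Each $\alpha_j$ is less than $1$, because a round can end after its first, untagged step. Hence the termination probability is less than $1$. If $W_i$ is empty, it is at most $\sum_{j\ge j_0}2^{1-j}=2^{2-j_0}$.

*If $W_i$ is infinite,* the steps $T+1,\dots,2T$ are tagged for arbitrarily large $T$. For such a $T$, choose $j$ with $1/4<2^{-j}T\le1/2$. Then
$$\beta_j\ \ge\ (1-2^{-j})^T\big(1-(1-2^{-j})^T\big)\ \ge\ \tfrac12\big(1-e^{-1/4}\big)\ >\ \tfrac1{10}.$$
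So $\alpha_j>1/20$ for infinitely many $j$, and the scheme terminates almost surely.

The scheme thus terminates almost surely exactly when $W_i$ is infinite, which proves $\Pi^0_2$-hardness.

For inapproximability, let $W_i$ be $\mathbb N$ if a given Turing machine halts, and empty otherwise. The termination probability is then $1$ in the first case and at most $2^{2-j_0}$ in the second. For large $j_0$, an approximation within any fixed error below $1/2$ would decide halting. ∎

## 9. Limitations and open questions

Theorem 1 concerns expressive power, not efficiency. Our machines have infinite expected running time, since the first round already simulates $1/c$ steps on average with $c$ uniform. We have not characterized the laws that finite machines sample in finite expected time. We have also not minimized the numbers of registers and clocks, so the exact thresholds for universality and undecidability remain open.
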